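\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sphere}{\mathbb S^2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\V}[1]{\ensuremath{(\mathrm V_{#1})}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\title{Sphere boundaries and splittings over surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

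\begin{document}

\begin{abstract}
Let $G$ be a one-ended hyperbolic group whose first cohomology over $\Z/2$ vanishes at infinity. We show that if $G$ contains a single quasiconvex codimension-1 surface subgroup, then either $\partial G\cong\sphere$, or $G$ splits over a virtual surface group whose limit set is not separated by any such subgroup. This strengthens a theorem of Beeker and Lazarovich. We also extend their theorem homologically to all dimensions, and prove a splitting theorem for codimension-1 Poincar\'e duality subgroups that needs no hyperbolicity.
\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in groups with 2-sphere boundary comes from the following conjecture.

\begin{conjecture}[Cannon \cite{Can91}]
A hyperbolic group whose boundary is homeomorphic to $\sphere$ admits a geometric action on $\mathbb H^3$.
\end{conjecture}

Say that a hyperbolic group has \emph{enough} subgroups of a given kind if any two points of its boundary are separated by the limit set of one of them. Markovic \cite{Mar13} proved the conjecture for groups with enough quasiconvex surface subgroups, a condition which is necessary by Kahn--Markovic \cite{KM12}. A proof of the full conjecture has been announced in \cite{Ope26}; we do not use it. There remains the problem of recognizing that a boundary is a sphere in the first place. Beeker and Lazarovich gave the following criterion.

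\begin{theorem}[\cite{BL18}]\label{thm:BL}
If a one-ended hyperbolic group $G$ has vanishing first cohomology over $\Z/2$ at infinity and has enough quasiconvex codimension-1 surface subgroups, then $\partial G\cong\sphere$.
\end{theorem}

In \cite{BL20} they replaced the cohomological hypothesis by a restriction on how the surfaces intersect, and then Pontryagin surfaces occur as well. Both results need enough surfaces to cubulate $G$. We show that one surface suffices, and that the only obstruction is a splitting.

\begin{theorem}[Main result]\label{thm:main}
Let $G$ be a one-ended hyperbolic group with vanishing first cohomology over $\Z/2$ at infinity. If $G$ contains a quasiconvex codimension-1 surface subgroup, then at least one of the following holds.
\begin{enumerate}
\item $\partial G\cong\sphere$.
\item $G$ splits over a virtual surface group $E$, and no two points of the limit set $\Lambda E$ are separated by the limit set of a quasiconvex codimension-1 surface subgroup of $G$.
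\end{enumerate}
\end{theorem}

Having enough surfaces rules out (2), so Theorem \ref{thm:BL} follows at once. For the same reason, Cannon's conjecture makes the two alternatives mutually exclusive. We do not assume that $G$ is virtually torsion-free, and we do not claim that $E$ is quasiconvex.

\begin{corollary}
Let $G$ be a hyperbolic group which contains a quasiconvex codimension-1 surface subgroup and does not split over a virtual surface group. Then $\partial G\cong\sphere$ if and only if $G$ is one-ended and has vanishing first cohomology over $\Z/2$ at infinity.
\end{corollary}

Theorem \ref{thm:main} is the analogue, one dimension up, of a theorem of Bowditch \cite{Bow98}: a one-ended hyperbolic group with a codimension-1 cyclic subgroup either has circle boundary or splits over a virtually cyclic group. Splittings of this kind were known in situations where the surfaces do not cross. Haulmark and Manning \cite[Corollary 6.7]{HM26} treat families of circles that do not separate one another. Margolis \cite{Mar18} treats coarse Poincar\'e duality subspaces with three essential complementary components. Our main concern is the case in which the surfaces do cross.

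Two parts of the argument work in every dimension. In the next two statements, finiteness properties and Poincar\'e duality are over $k=\Z/2$. The first requires neither hyperbolicity nor quasiconvexity.

\begin{theorem}\label{thm:general}
Let $n\ge1$, and let $G$ be a group of type $FP_\infty$ with $H^i(G;kG)=0$ for $i\le n$. If $G$ contains a codimension-1 $PD_n$ subgroup, then either $G$ splits, or $H^{n+1}(G;kG)=k$ and $H^i(G;kG)=0$ for all other $i$.
\end{theorem}

\begin{theorem}\label{thm:enough}
Let $n\ge1$, and let $G$ be a hyperbolic group with $H^i(G;kG)=0$ for $i\le n$. If $G$ has enough quasiconvex codimension-1 $PD_n$ subgroups, then $\partial G$ has the \v Cech cohomology of $\mathbb S^n$ over $k$. If $G$ is torsion-free, it is a $PD_{n+1}$ group.
\end{theorem}

Theorem \ref{thm:general} should be compared with the algebraic torus theorem of Dunwoody and Swenson \cite{DS00}, which concerns virtually polycyclic subgroups. Unlike that theorem, and unlike Theorem \ref{thm:main}, it does not identify the edge group.

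The main tool is a nonzero class in $H^{n+1}(G;kG)$ attached to a codimension-1 $PD_n$ subgroup. Subgroups that cross have the same class. This is a cohomological form of the exclusion of connectors of type $(1,0)$ in \cite{BL18}. The idea of moving the support of a class by its stabilizer goes back to Farrell \cite{Far75} and to Kleiner's mobility sets, for which see \cite{Mar18}.

The paper is organized as follows. Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:duality} draws some consequences of the vanishing hypothesis. In Section \ref{sec:class} we construct the class and prove Theorem \ref{thm:enough}. In Section \ref{sec:jordan} we show that for $n=2$ an invariant class forces $\partial G\cong\sphere$. Theorem \ref{thm:general} is proved in Section \ref{sec:split}, and Theorem \ref{thm:main} in Sections \ref{sec:pieces}--\ref{sec:proof}.

We close the introduction with two examples. The first shows that alternative (2) is needed. Glue three copies of a compact hyperbolic 3-manifold along its connected totally geodesic boundary, and let $G$ be the resulting hyperbolic group. The universal cover is a tree-like union of planes and open 3-cells. Its compactly supported cohomology is computed by the map, from degree $2$ to degree $3$, that sends a plane to the sum of the three adjacent cells. This map is injective, so $G$ satisfies the hypotheses of Theorem \ref{thm:main}. But $\partial G$ contains a circle with three complementary components.

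The second shows that the cohomological hypothesis is needed. In \cite[\S1]{BL18} one finds a torus $L$, triangulated with all vertices of degree $6$, whose right-angled Coxeter group $W$ is hyperbolic and one-ended, has quasiconvex codimension-1 surface subgroups, and has $\partial W\not\cong\sphere$. A finite group $F$ of translations acts transitively on the vertices of $L$. We claim that $W\rtimes F$ does not split at all. In an action on a tree, the fixed subtrees of the Coxeter generators are equidistant from a point $p$ fixed by $F$, and those of adjacent generators intersect. Hence they all have the same nearest point to $p$, and this point is fixed by $W\rtimes F$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=\Z/2$, and all modules, (co)homology groups and finiteness properties are over $k$. Sets are added by symmetric difference. Splittings are nontrivial. A surface group is the fundamental group of a closed aspherical surface.

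\subsection{Cohomology at infinity}

Let $G$ be of type $FP_\infty$, with Cayley graph $X$. A \emph{based resolution} is a free resolution $P_*$ of $k$ over $kG$ in which each $P_i$ has a $k$-basis of \emph{cells}, permuted freely by $G$ with finitely many orbits, and each $0$-cell has augmentation $1$. We fix an equivariant map $\sigma\mapsto|\sigma|$ from cells to $G$. Unless we say otherwise, $P_1\to P_0$ is the boundary map of $X$. The complex $P^*$ of finitely supported cochains consists of finitely generated free modules and computes $H^*(G;kG)$.

\begin{definition}
A group $G$ satisfies \V{n} if it is of type $FP_\infty$ and $H^i(G;kG)=0$ for $0\le i\le n$. A \emph{$PD_n$ group} is a group $H$ of cohomological dimension $n$ that satisfies \V{n-1} and has $H^n(H;kH)=k$.
\end{definition}

Let $G$ be hyperbolic, with Rips complex $\cR$ of large parameter. By Bestvina--Mess \cite{BM91}, $\cR\cup\partial G$ is an absolute retract in which $\partial G$ is a Z-set, and $H^i(G;kG)=H^i_c(\cR)$ is the reduced \v Cech cohomology of $\partial G$ in degree $i-1$. The first cohomology at infinity is the direct limit of $H^1$ of complements of compact sets in $\cR$, and it equals $H^2_c(\cR)$. So the hypotheses at infinity in Theorem \ref{thm:main} say exactly that $G$ satisfies \V2.

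Let $K\le G$. A set of elements of $G$, or of cells of one dimension, is \emph{$K$-finite} if it meets finitely many $K$-orbits, that is, if it lies in a bounded neighborhood of $K$. We let $K$ act on the ring $k^K$ of all functions $K\to k$ by right translation, and write $\otimes_K$ for the coinvariants of a tensor product. The map $\sigma\otimes\varphi\mapsto\sum_{g\in K}\varphi(g)\,g\sigma$ identifies $P^*\otimes_Kk^K$ with the cochains of $K$-finite support, and $P^*\otimes_Kk$ with the $K$-invariant ones among them. The same holds for chains. In particular, if $K$ has a based resolution $R_*$, then $R_*\otimes_Kk^K$ is the complex of infinite chains, which is dual to $R^*$. Thus
\begin{equation}\label{eq:dual}
H_j(K;k^K)\cong\operatorname{Hom}_k(H^j(K;kK),k).
\end{equation}

\subsection{Walls}

A set $A\subseteq G$ is \emph{$K$-almost invariant} if $KA=A$ and $A+Ag$ is $K$-finite for all $g\in G$. The second condition means that $\delta1_A$ has $K$-finite support. The set is \emph{nontrivial} if neither $A$ nor its complement $A^*$ is $K$-finite. In that case $\delta1_A$ represents a nonzero class in $H^1(P^*\otimes_Kk)$. The subgroup $K$ is \emph{codimension-1} if such a set exists, or equivalently if $K\backslash X$ has more than one end. This property passes to subgroups of finite index, and it holds for the edge group of a splitting.

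Remove from $X$ a nonempty $K$-invariant $K$-finite set of vertices. The remaining components fall into finitely many $K$-orbits, and each is almost invariant over its stabilizer in $K$. A component is \emph{deep} if it is not $K$-finite. The union of the components that are not deep is $K$-finite.

\begin{definition}
A \emph{wall} is a pair $(H,A)$, where $H\le G$ is a $PD_n$ group and $A$ is a nontrivial $H$-almost invariant set. We say that $A$ \emph{cuts} a set $\Omega\subseteq G$ if neither $\Omega\cap A$ nor $\Omega\cap A^*$ is $H$-finite.
\end{definition}

Whether $A$ cuts $\Omega$ depends on $\Omega$ only up to finite Hausdorff distance. The translates of a wall are the walls $(gHg^{-1},gA)$.

\subsection{Limit sets}

Let $G$ be one-ended and hyperbolic, and put $Z=\partial G$. Then $Z$ is a locally connected continuum without cut points \cite{BM91,Bow99,Swa96}. A closed set $S\subseteq Z$ \emph{cuts} a set $Y\subseteq Z$ if $Y$ meets two components of $Z\setminus S$. We write $\hull(S)$ for the set of vertices on geodesics with both ends in $S$.

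We use the following standard facts. An infinite quasiconvex subgroup acts cocompactly on the hull of its limit set, and has finite index in the stabilizer of that set. Only finitely many translates of the hull meet a given ball, and only finitely many translates of the limit set have diameter greater than a given $\epsilon>0$. A nonelementary hyperbolic group can move any proper closed subset of its boundary into any nonempty open set. The next lemma is also standard.

\begin{lemma}\label{lem:dictionary}
Let $V\le G$ be an infinite quasiconvex subgroup, and let $r$ be large enough.
\begin{enumerate}
\item There is a bijection $U\mapsto W_U$ from the components of $Z\setminus\Lambda V$ to the deep components of $X\setminus N_r(\hull(\Lambda V))$, such that all vertices close enough to a point of $U$ lie in $W_U$.
\item For every $d$ there is $d'$ such that a vertex of $W_U$ within $d$ of a geodesic with both ends outside $U$ is within $d'$ of $\hull(\Lambda V)$.
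\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices near a point $\xi\notin\Lambda V$ are joined by a geodesic near $\xi$. So they lie in one deep component, which is a locally constant function of $\xi$. This defines $W_U$.

For a vertex $p$ outside $N_r(\hull(\Lambda V))$, choose a ray that starts at a nearest point of the hull and passes uniformly near $p$. Let $\xi_p$ be its endpoint. After translation by an element of $V$, the ray starts near $1$ and $\xi_p$ lies in a fixed compact subset of $Z\setminus\Lambda V$. If $q$ is adjacent to $p$, the distance from $\xi_p$ to $\xi_q$ is then bounded by a quantity that tends to $0$ as $r\to\infty$. By local connectivity, $\xi_p$ and $\xi_q$ lie in the same component of $Z\setminus\Lambda V$ for large $r$. So $p\mapsto\xi_p$ induces an inverse to $U\mapsto W_U$.

For (2), a geodesic through a point far from the hull recedes from the hull in one of its two directions. If the point is in $W_U$, the corresponding end is in $U$.
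\end{proof}

\subsection{Trees}

We construct trees from discrete pretrees, as in Bowditch \cite{Bow99}.

\begin{lemma}\label{lem:pretree}
Let $I$ be a set with at least two elements. For each $x\in I$ let an equivalence relation on $I\setminus\{x\}$ be given, and say that $x$ \emph{separates} inequivalent elements. Assume that
\begin{itemize}
\item[(T1)] if $x$ separates $y$ from $z$, then $y$ does not separate $x$ from $z$;
\item[(T2)] any two elements are separated by only finitely many others.
\end{itemize}
A \emph{node} is a maximal subset of $I$ no two of whose members are separated. Then each node has at least two members, and joining each node to its members gives a tree. An element of $I$ separates two others exactly when it lies between them in this tree.
\end{lemma}

We need two more results on splittings.

\begin{theorem}[Dunwoody--Roller \cite{DR93}]\label{thm:DR}
Let $H\le G$ be finitely generated groups. If $H$ is codimension-1 and its commensurator $\Comm(H)$ is $G$, then $G$ splits over a subgroup commensurable with $H$.
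\end{theorem}

\begin{lemma}\label{lem:access}
Let $G$ be finitely presented. Let $T_1,T_2,\dots$ be minimal $G$-trees such that the edge stabilizers of $T_i$ are elliptic in $T_j$ whenever $i<j$. Then there is a minimal $G$-tree $T_\infty$ such that every edge stabilizer of every $T_i$ contains an edge stabilizer of $T_\infty$.
\end{lemma}

\begin{proof}
Put $\hat T_1=T_1$. By \cite[Proposition 2.2]{GL17} we can inductively refine $\hat T_{j-1}$ to a tree $\hat T_j$ that maps equivariantly to $T_j$, and each of whose edge stabilizers fixes an edge in one of $T_1,\dots,T_j$. By Dunwoody's accessibility, in the form \cite[Proposition 2.17]{GL17}, a single minimal tree $T_\infty$ maps equivariantly to all terms of a sequence of refinements. By minimality, each edge of $T_i$ lies in the image of an edge of $T_\infty$.
\end{proof}

\subsection{Summary of preliminaries}

For the rest of the paper we use the following conventions.
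\begin{itemize}
\item The group $G$ satisfies \V{n}, where $n\ge1$.
\item We write $D=H^{n+1}(G;kG)$ and $C=\coker(P^n\to P^{n+1})$, so that $D\subseteq C$.
\item When $G$ is hyperbolic, $Z$ denotes its boundary.
\item In Sections \ref{sec:jordan} and \ref{sec:pieces}--\ref{sec:proof}, $G$ is hyperbolic and $n=2$.
\end{itemize}

\section{Duality and non-separation by small sets}\label{sec:duality}

By \V{n}, the sequence $0\to P^0\to\dots\to P^{n+1}\to C\to0$ is a free resolution. Hence for every $K\le G$ and every $kK$-module $M$,
\begin{equation}\label{eq:duality}
H_j(K;C\otimes M)\cong H^{n+1-j}(P^*\otimes_KM)\qquad(j\ge1).
\end{equation}
This group is zero for $j>n+1$. For $j=n+1$ it is $H^0(G;\Ind_K^GM)$, which is zero if $K$ has infinite index. For duality groups, such formulas were applied to relative ends by Kropholler and Roller \cite{KR89}.

\begin{lemma}\label{lem:retract}
Let $K$ be a group, and let $C'$ be a $kK$-module with a nonzero invariant vector $c$. Let $M$ be a $K$-invariant ideal of $k^K$, or a product of such ideals. Then the map $M\to C'\otimes M$ given by $\varphi\mapsto c\otimes\varphi$ has a $K$-equivariant retraction, compatible with the projections to the factors.
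\end{lemma}

\begin{proof}
Choose a linear functional $\mu$ on $C'$ with $\mu(c)=1$. For $y\in C'$ define $\mu_y\in k^K$ by $\mu_y(g)=\mu(gy)$. The map $y\mapsto\mu_y$ is equivariant and $\mu_c=1$. The retraction is $y\otimes\varphi\mapsto\mu_y\varphi$.
\end{proof}

The following consequence is a version of Farrell's theorem \cite{Far75}.

\begin{corollary}\label{cor:farrell}
Let $K\le G$ be of type $FP_\infty$ and fix a nonzero $c\in D$. Then $H^j(K;kK)=0$ for $j>n+1$, and also for $j=n+1$ if $K$ has infinite index. If $K=G$, then $D=kc$.
\end{corollary}

\begin{proof}
By \eqref{eq:dual}, Lemma \ref{lem:retract} and \eqref{eq:duality}, the dual of $H^j(K;kK)$ embeds in $H^{n+1-j}(P^*\otimes_Kk^K)$ for $j\ge1$. For $K=G$ and $j=n+1$, this is the space of constant functions.
\end{proof}

\begin{lemma}\label{lem:small}
Let $E\le G$ satisfy \V{n-1}. Let $K\le E$ have infinite index and fix a nonzero element of $H^n(E;kE)$. Then $K$ is not codimension-1 in $G$. In particular, this applies to every subgroup of infinite index in a $PD_n$ subgroup of $G$.
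\end{lemma}

\begin{proof}
Let $R_*$ be a based resolution for $E$ and put $C_E=\coker(R^{n-1}\to R^n)$. The fixed element gives an inclusion $k\to C_E$ of $kK$-modules, and so an exact sequence
\[H_{n+1}(K;C\otimes(C_E/k))\to H_n(K;C)\to H_n(K;C\otimes C_E).\]
The first group is zero by \eqref{eq:duality}. The last is zero by \eqref{eq:duality} for the group $E$, with $n-1$ in place of $n$. Thus $H^1(P^*\otimes_Kk)=H_n(K;C)=0$.
\end{proof}

\begin{corollary}\label{cor:sides}
Let $G$ be hyperbolic, and let $H$ be a quasiconvex codimension-1 $PD_n$ subgroup. Then $Z\setminus\Lambda H$ has finitely many components, and at least two. For each component $U$, the group $\Stab_H(U)$ has finite index in $H$, the pair $(\Stab_H(U),W_U)$ is a wall, and $\overline U=U\cup\Lambda H$.

If $\Lambda H$ cuts the limit set of a subgroup $K$, then one of these walls cuts $K$. The converse holds if $K$ is quasiconvex.
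\end{corollary}

\begin{proof}
There are at least two deep components, so each $\Stab_H(U)$ is codimension-1. It has finite index by Lemma \ref{lem:small}. There are finitely many orbits of components, hence finitely many components. The frontier of $U$ is a closed subset of $\Lambda H$ with more than one point, invariant under a subgroup of finite index, so it is $\Lambda H$. The last two statements follow from the two parts of Lemma \ref{lem:dictionary}.
\end{proof}

We also need the classical Phragm\'en--Brouwer property.

\begin{lemma}\label{lem:PB}
Let $G$ be hyperbolic and $n=2$. If a closed set $F\subseteq Z$ separates two points $a,b\notin F$, then so does a component of $F$ with more than one point. In particular, no closed totally disconnected set separates $Z$.
\end{lemma}

\begin{proof}
Let $O$ be the component of $Z\setminus F$ containing $a$, and let $O'$ be the component of $Z\setminus\overline O$ containing $b$. The closed sets $\overline{O'}$ and $Z\setminus O'$ are connected and cover $Z$. Since $\check H^1(Z)=0$, the Mayer--Vietoris sequence shows that their intersection is connected. This intersection lies in $F$ and separates $a$ from $b$. It is not a point, because $Z$ has no cut points.
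\end{proof}

\section{The class of a wall}\label{sec:class}

Section \ref{sec:edge} requires a relative version of the construction, so we include it from the start. Let $P_*$ be any based resolution, and let $P'_*$ be a $G$-subcomplex spanned by cells. Let $Q^*\subseteq P^*$ consist of the cochains vanishing on $P'_*$. In the \emph{absolute case} $P'_*=0$ we have $H^{n+1}(Q^*)=D$.

\begin{definition}
A \emph{coloring} for a wall $(H,A)$ is an $H$-invariant function $\chi$ from cells to $k$ such that
\begin{itemize}
\item in each dimension, $\chi(\sigma)=1_A(|\sigma|)$ outside an $H$-finite set of cells;
\item $\chi(\tau)=\chi(\sigma)$ whenever $\sigma$ is a cell of $P'_*$ and $\tau$ appears in $\partial\sigma$.
\end{itemize}
In the absolute case we always use $\chi(\sigma)=1_A(|\sigma|)$.
\end{definition}

\begin{proposition}[Crossing Lemma]\label{prop:crossing}
To a wall $(H,A)$ with a coloring one can assign a nonzero $H$-invariant class $c_A\in H^{n+1}(Q^*)$ with the following property. If $c\in H^{n+1}(Q^*)$ is nonzero and $A$ cuts $\Stab(c)$, then $c=c_A$.

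In the absolute case, $c_{A+A'}=c_A+c_{A'}$ whenever $A$, $A'$ and $A+A'$ are walls over $H$.
\end{proposition}

\begin{proof}
\emph{Step 1. Construction.} Regard $\chi$ as a multiplication operator on chains, and put
\[m=\chi\partial+\partial\chi\colon P_{*+1}\to P_*.\]
This is an $H$-equivariant chain map. It vanishes on $P'_*$, and in each dimension it vanishes outside an $H$-finite set of cells.

Let $R_*$ be a based resolution for $H$. Choose $H$-equivariant augmentation-preserving chain maps $\iota\colon R_*\to P_*$ and $\rho\colon P_*\to R_*$, and an $H$-equivariant homotopy $\eta$ with $1+\iota\rho=\partial\eta+\eta\partial$. Put $s=\rho m$ and $t=\eta m$. Then $m=\iota s+\partial t+t\partial$.

In each dimension, each of the maps $\iota,s,t$ is nonzero on only finitely many $H$-orbits of cells. So their transposes preserve finite support, and the transposes of $\iota$ and $t$ see only an $H$-finite set of cells. We get
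\begin{equation}\label{eq:homotopy}
\delta\chi+\chi\delta=s^T\iota^T+t^T\delta+\delta t^T,
\end{equation}
where $s^T$ and $t^T$ take values in $Q^*$. The map $s^T\colon R^*\to Q^{*+1}$ is an $H$-equivariant cochain map. Define $c_A$ to be the image of the generator of $H^n(R^*)=k$. It is $H$-invariant, and it is additive in $\chi$.

\emph{Step 2. The class is nonzero.} Suppose that $c_A$ maps to zero in $H^{n+1}(P^*)$. As $H$ is a $PD_n$ group, $R^*$ is homotopy equivalent to a complex of projective modules in degrees $0,\dots,n$. The complex $P^{*+1}$ is exact below degree $n$, and $s^T$ induces zero in degree $n$. By the comparison theorem, $s^T\colon R^*\to P^{*+1}$ is $H$-equivariantly null-homotopic. So the induced map
\[H^0(R^*\otimes_Hk)\to H^1(P^*\otimes_Hk)\]
is zero. But $\rho$ preserves augmentations, so this map sends the constant function $1$ to the class of the coboundary of the $0$-cochain $\chi$. That class is nonzero since $A$ is nontrivial, a contradiction.

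\emph{Step 3. Crossing.} Let $\alpha\in Q^{n+1}$ represent $c$. Since $A$ cuts $\Stab(c)$, there are $g,g'\in\Stab(c)$ such that $g\alpha$ and $g'\alpha$ are supported as far from $H$ as we like, the first on cells of color $1$ and the second on cells of color $0$. Write $g\alpha+g'\alpha=\delta\beta$ with $\beta\in Q^n$. Then
\[\chi\delta\beta=g\alpha,\qquad t^T\delta\beta=0,\qquad \delta\iota^T\beta=\iota^T\delta\beta=0.\]
Applying \eqref{eq:homotopy} to $\beta$ gives
\[g\alpha=s^T(\iota^T\beta)+\delta(\chi\beta+t^T\beta).\]
Here $\iota^T\beta$ is a cocycle and $\chi\beta+t^T\beta\in Q^n$. Hence $c$ lies in the image of $H^n(R^*)$, which is $\{0,c_A\}$.
\end{proof}

Translating, we see that if $gA$ cuts the stabilizer of a nonzero class $c$, then $c=gc_A$.

\begin{proof}[Proof of Theorem \ref{thm:enough}]
Take a wall $(H,A)$ as in Corollary \ref{cor:sides}. Put $c=c_A\in D$ and $N=\Stab(c)$.

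Suppose that $\Lambda N\ne Z$, and let $O$ be a component of $Z\setminus\Lambda N$. Since $Z$ has no cut points, the frontier of $O$ contains two distinct points $a,b\in\Lambda N$. Let $H'$ be a quasiconvex codimension-1 $PD_n$ subgroup whose limit set separates them. One of its walls cuts $N$, so $c$ is the class of that wall. Thus $N$ contains a subgroup of finite index in $H'$, and $\Lambda H'\subseteq\Lambda N$. Then the connected set $O\cup\{a,b\}$ misses $\Lambda H'$, which is absurd.

So $\Lambda N=Z$, and every translate $gA$ cuts $N$. Hence $c=gc$ for all $g\in G$. By Corollary \ref{cor:farrell}, $H^*(G;kG)$ is $k$, concentrated in degree $n+1$. Both assertions follow.
\end{proof}

\section{Jordan's theorem}\label{sec:jordan}

As in \cite{BL18}, we recognize $\sphere$ by the Kline sphere characterization, proved by Bing \cite{Bin46}: a nondegenerate locally connected metrizable continuum that is separated by every Jordan curve and by no pair of points is a 2-sphere.

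\begin{proposition}\label{prop:sphere}
Let $G$ be hyperbolic and $n=2$. If $G$ fixes a nonzero element of $D$, then $Z\cong\sphere$.
\end{proposition}

\begin{proof}
No pair of points separates $Z$, by Lemma \ref{lem:PB}. Suppose that $J\subseteq Z$ is a Jordan curve and that $Z\setminus J$ is connected. Let $M\subseteq k^G$ consist of the functions whose support accumulates only on $J$. It is an ideal, invariant under right translation. The complex $P^*\otimes_GM$ consists of the cochains whose support accumulates only on $J$.

A 1-cocycle in this complex is $\delta\varphi$ for some $\varphi\in k^G$. The function $\varphi$ is constant near each point of $Z\setminus J$, and by connectivity the constant does not depend on the point. Subtracting it, we get $\varphi\in M$. So $H^1(P^*\otimes_GM)=0$. By \eqref{eq:duality} and Lemma \ref{lem:retract}, $H_2(G;M)=0$.

The module $M$ is free over every finite subgroup, as one sees by multiplying by the characteristic functions of the translates of a transversal. Hence $H_*(G;M)$ can be computed on the Rips complex $\cR$. It is the homology of the infinite simplicial chains that accumulate only on $J$.

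Since $Z$ is a Z-set in the absolute retract $\cR\cup Z$, the curve $J$ bounds a singular disc whose interior lies in $\cR$. Simplicial approximation of the interior gives an infinite 2-cycle $z$ that accumulates only on $J$. Let $O$ be an open neighborhood of $J$ in $\cR\cup Z$ that retracts to $J$. Cutting off a large subdisc, write $z=z_0+z_1$, where $z_0$ is finite, $z_1$ lies in $O$, and $\partial z_0$ is homologous to $J$ in $O$.

As $H_2(G;M)=0$, we have $z=\partial(b_0+b_1)$ with $b_0$ finite and $b_1$ in $O$. Then $z_0+\partial b_0=z_1+\partial b_1$ is a finite chain in $O$ with boundary $\partial z_0$. So $J$ is null-homologous in $O$, although it is a retract of $O$. This contradiction shows that $J$ separates.
\end{proof}

\section{Constructing splittings}\label{sec:split}

In this section $G$ need not be hyperbolic. Fix a wall $(H,A)$.

\begin{lemma}\label{lem:comm}
If $gH$ is $H$-finite, then $g\in\Comm(H)$.
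\end{lemma}

\begin{proof}
The group $gHg^{-1}\cap H$ has finite index in $gHg^{-1}$, so it is codimension-1. By Lemma \ref{lem:small} it has finite index in $H$.
\end{proof}

The next proof uses Kropholler's corner argument \cite{Kro90}; compare also Niblo \cite{Nib02}.

\begin{proposition}\label{prop:split}
Let $N$ be a proper subgroup of $G$ containing $H$. Suppose that for every $g\notin N$ the coset $gH$ is not $H$-finite, and that there is $A_g\in\{A,A^*\}$, depending only on $gN$, such that $gH\setminus A_g$ is $H$-finite. Then $G$ splits over a subgroup of $N$.
\end{proposition}

\begin{proof}
\emph{Step 1. Adjusting the wall.} Put $B=(A\cap N)\cup\{g\notin N: A_g=A\}$. Then $HB=B$. If $g\in A+B$, then $g\notin A_g$, so $gH$ meets both $A$ and $A^*$. It therefore meets the $H$-finite set $\bigcup_h(A+Ah)$, where $h$ runs over a finite symmetric generating set of $H$. So $g$ lies in one of finitely many double cosets $Hg_iH$ with $g_i\notin N$, and
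\[A+B\subseteq\bigcup_iH(g_iH\setminus A_{g_i})\]
is $H$-finite. Thus $(H,B)$ is a wall. Every left coset of $N$ other than $gN$ lies entirely in $gB$ or entirely in $gB^*$.

\emph{Step 2. Empty corners.} Let $x=gN$ and $y=g'N$ be distinct. Let $B_1\in\{gB,gB^*\}$ be the set that misses $y$, and let $B_2\in\{g'B,g'B^*\}$ be the set that misses $x$. We claim that $B_1\cap B_2=\emptyset$.

Put $K=gHg^{-1}\cap g'Hg'^{-1}$. It has infinite index in $gHg^{-1}$, since $g'^{-1}gH$ is not $H$-finite. Consider an edge of $X$ that leaves $B_1\cap B_2$, say by leaving $B_1$. It lies within a bounded distance of $gH$ and has an endpoint in $B_2$. As $gH$ misses $B_2$, it is within a bounded distance of an edge leaving $B_2$, and so of $g'H$. The intersection of bounded neighborhoods of $gH$ and $g'H$ is $K$-finite. Hence $B_1\cap B_2$ is $K$-almost invariant.

Its complement contains $B_1^*$ and is not $K$-finite, so $B_1\cap B_2$ is $K$-finite by Lemma \ref{lem:small}. It misses $x$ and $y$, so it is a union of left cosets of $N$. If it contained $g''N$, then $g^{-1}g''H$ would be $H$-finite with $g^{-1}g''\notin N$. This proves the claim.

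\emph{Step 3. The tree.} Let $I=G/N$. For $x\in I$, call two other cosets equivalent if they lie on the same side of $gB$ for every $g\in x$. If (T1) failed for $x,y,z$, then $z$ would lie in a corner $B_1\cap B_2$ as in Step 2. Condition (T2) holds because, by almost invariance, only finitely many cosets $gH$ have the property that $gB$ separates two given elements of $G$. So $G$ acts on the tree of Lemma \ref{lem:pretree}, and each edge stabilizer is conjugate into $N$.

If $B\subseteq N$, then $B\subseteq B+Bg$ for any $g\notin N$, and $B$ would be $H$-finite. The same holds for $B^*$. So the vertex $N$ separates two cosets, and the tree has no leaves. The orbit $I$ is therefore unbounded, and $G$ splits over an edge stabilizer.
\end{proof}

\begin{corollary}\label{cor:uncut}
If no translate of $A$ cuts $H$, then $G$ splits over a subgroup of $\Comm(H)$.
\end{corollary}

\begin{proof}
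Put $N=\Comm(H)$. If $N=G$, use Theorem \ref{thm:DR}. Otherwise let $g\notin N$. The coset $gH$ is not $H$-finite by Lemma \ref{lem:comm}, and $A$ does not cut it. This defines $A_g$. All left cosets of $H$ in $gN$ are at finite Hausdorff distance from $gH$, so $A_g$ depends only on $gN$. Now apply Proposition \ref{prop:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Corollary \ref{cor:uncut} we may assume that some translate $g_0A$ cuts $H$. Put $c=c_A$ and $N=\Stab(c)$. If $N=G$, Corollary \ref{cor:farrell} gives the second alternative. Otherwise we check the hypotheses of Proposition \ref{prop:split}.

Let $g\notin N$. If $gH$ were $H$-finite, then $g\in\Comm(H)$, so $g_0A$ would cut both $H$ and $gHg^{-1}$. The Crossing Lemma would give $c=g_0c=gc$, which is false. Also, $A$ does not cut $gN$: this coset is at finite Hausdorff distance from $\Stab(gc)$, and $gc\ne c_A$. So all of $gN$, apart from an $H$-finite set, lies on one side $A_g$.
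\end{proof}

\section{Circles and pieces}\label{sec:pieces}

From now on $G$ is hyperbolic and $n=2$. We first outline the rest of the proof. The model is a 3-manifold with boundary, filled by crossing surfaces and glued to the rest of $G$ along its boundary. We want to find the boundary surfaces. They may be distorted in $G$, so even their finite presentability is not clear. However, the continua in $Z$ that the surfaces leave uncut have quasiconvex stabilizers. In this section we build a tree from these continua. In Section \ref{sec:edge} we use cohomology relative to their stabilizers to show that the relevant edge groups are of type $FP_\infty$, and then that they are virtual surface groups.

\subsection{Systems of circles}

A \emph{wall circle} is the limit set of a quasiconvex codimension-1 surface subgroup. Its \emph{sides} are the components of its complement, and its walls are those of Corollary \ref{cor:sides}.

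\begin{definition}
A \emph{system} is a nonempty $G$-invariant set $\cS$ of wall circles, with finitely many orbits, in which every member is cut by some member.
\end{definition}

Cutting is a symmetric relation on wall circles. Indeed, if $S'$ misses a side $U$ of $S$, then $\overline U\supseteq S$ lies in the closure of one side of $S'$, so $S'$ does not cut $S$. A \emph{block} of $\cS$ is a class of the equivalence relation that cutting generates on $\cS$. Fix a system $\cS$.

\begin{lemma}\label{lem:system}
Let $S\in\cS$.
\begin{enumerate}
\item There is a unique nonzero class $c_S\in D$ fixed by a subgroup of finite index in $\Stab(S)$. It depends only on the block of $S$, and $gc_S=c_{gS}$. The same holds in $H^3(Q^*)$ whenever the walls of all circles in $\cS$ have colorings.
\item The circle $S$ has exactly two sides.
\item Every arc of $S$ is cut by a member of $\cS$.
\end{enumerate}
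\end{lemma}

\begin{proof}
Let $S'\in\cS$ cut $S$. The class of any wall of $S$ has the property in (1). Some wall $A'$ of $S'$ cuts every subgroup of finite index in $\Stab(S)$, so every class with that property equals $c_{A'}$. This gives uniqueness and $c_S=c_{S'}$, and (1) follows.

If $S$ had three sides $U_1,U_2,U_3$, then $W_{U_1}$, $W_{U_2}$ and $W_{U_1}+W_{U_2}$ would be walls over a common subgroup of finite index. All three would have class $c_S\neq0$, contrary to additivity.

For (3), take two points of $S$ separated by $S'$, and move them into the given arc by an element of $\Stab(S)$.
\end{proof}

If $\cS$ is a single block, then $c_S$ is $G$-invariant, and $Z\cong\sphere$ by Proposition \ref{prop:sphere}. \emph{Until the end of Section \ref{sec:edge} we assume that $\cS$ has more than one block.}

\subsection{Pieces}

\begin{definition}
An \emph{orientation} $v$ chooses a side $v(S)$ of each $S\in\cS$. Put $Z_v=\bigcap_{S\in\cS}\overline{v(S)}$. A \emph{piece} is a component of some $Z_v$ that has more than one point. The set of pieces is denoted by $\cY$.
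\end{definition}

By Lemma \ref{lem:system}(3), $Z_v$ meets every circle of $\cS$ in a totally disconnected set. So a piece is not contained in any such circle, and it determines its orientation.

\begin{lemma}\label{lem:pieces}
There are finitely many orbits of pieces. The stabilizer of a piece $Y$ is a one-ended quasiconvex subgroup with limit set $Y$.
\end{lemma}

\begin{proof}
Use one value of $r$ in Lemma \ref{lem:dictionary} for all circles of $\cS$. Suppose that $Z_v$ has more than one point, and let $p\in\hull(Z_v)$. By part (2) of that lemma, $p\in W_{v(S)}$ for every $S$ whose hull is farther than a uniform constant from $p$. So $p^{-1}v$ is determined outside a fixed finite subset of $\cS$, and takes finitely many values as $v$ and $p$ vary.

It follows that there are finitely many orbits of such $v$, and that $\Stab(v)$ acts cocompactly on $\hull(Z_v)$. Thus $\Stab(v)$ is quasiconvex, with boundary $Z_v$. By \cite{Dun85}, a hyperbolic group is a finite graph of groups with finite edge groups and finite or one-ended vertex groups. The vertex groups are quasiconvex. The components of the boundary with more than one point are the limit sets of the conjugates of the one-ended vertex groups, and those conjugates are their stabilizers. Apply this to $\Stab(v)$.
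\end{proof}

Let $I=\cY\sqcup\cS$. Let $Y$ be a piece and let $Y'\in I\setminus\{Y\}$. We claim that $Y\cap Y'$ is totally disconnected, and that $Y'\setminus Y$ lies in a single component of $Z\setminus Y$. If $Y'$ is a piece with the same orientation, it is disjoint from $Y$ and the claim is clear. Otherwise there is a side $U$ of some $S\in\cS$ such that $U$ misses $Y$ and $Y'\subseteq\overline U$. Then $Y\cap Y'\subseteq Y\cap S$, and $U\cup(Y'\setminus Y)$ is connected. This proves the claim. In particular $Y'\setminus Y$ is dense in $Y'$.

Denote the component containing $Y'\setminus Y$ by $U(Y,Y')$. Say that a piece $Y$ separates $Y'$ from $Y''$ if $U(Y,Y')\ne U(Y,Y'')$. We declare that members of $\cS$ separate no elements of $I$.

\begin{lemma}
These relations satisfy (T1) and (T2).
\end{lemma}

\begin{proof}
Suppose that $Y$ separates a piece $Y'$ from $Y''\in I$. The connected set $O=U(Y,Y'')$ misses $Y'$ and meets $Y''$, so $O\subseteq U(Y',Y'')$. The frontier of $O$ lies in $Y$ and separates $Z$. By Lemma \ref{lem:PB} it is not contained in $Y\cap Y'$. Hence $U(Y',Y'')$ contains a point of $Y\setminus Y'$, and equals $U(Y',Y)$. This is (T1).

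Since $Z$ is a locally connected continuum without cut points, the No Blob Lemma of \cite[\S3]{BL18} applies. It says that for every $\epsilon>0$, the complement of any set of small enough diameter has at most one component of diameter greater than $\epsilon$. So the pieces that separate two given elements of $I$ have diameter bounded below. By Lemma \ref{lem:pieces} there are finitely many of them. This is (T2).
\end{proof}

Let $T$ be the resulting $G$-tree. Each $S\in\cS$ is a leaf of $T$, and so belongs to a unique node $x(S)$.

\begin{lemma}\label{lem:blocks}
We have $x(S_1)=x(S_2)$ if and only if $S_1$ and $S_2$ lie in the same block.
\end{lemma}

\begin{proof}
If $S_1$ cuts $S_2$, then each side of $S_1$ meets each side of $S_2$. Applied to the sides that miss a piece $Y$, this gives $U(Y,S_1)=U(Y,S_2)$. So $x$ is constant on blocks.

Now let $\cB$ be the block of $S_1$, and suppose that $S_2\notin\cB$. We choose a side $U_S$ of each $S\in\cS$. For $S\in\cB$, let $U_S$ be the side that misses $S_2$. For $S\notin\cB$, each circle of $\cB$ lies in the closure of exactly one side of $S$. Circles in the closures of opposite sides do not cut each other, so this side is the same for all of $\cB$. Let $U_S$ be the other side, which misses every circle of $\cB$.

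The set $F=Z\setminus\bigcup_{S\in\cS}U_S$ has the form $Z_v$. Put $O=\bigcup_{S\in\cB}U_S$. For $S\notin\cB$, the set $U_S$ is connected and misses the circles of $\cB$, so it is contained in $O$ or disjoint from it. Hence $O$ is open and closed in $Z\setminus F$.

If $U_{S_2}$ met $O$, it would lie in $U_S$ for some $S\in\cB$. Then $S_2\subseteq\overline{U_S}\setminus U_S=S$, which is impossible. So $F$ separates $U_{S_1}$ from $U_{S_2}$. By Lemma \ref{lem:PB}, so does a piece $Y\subseteq F$. As $U_{S_i}\subseteq U(Y,S_i)$, the piece $Y$ separates $S_1$ from $S_2$.
\end{proof}

\begin{lemma}\label{lem:essential}
Let $S\in\cS$ and $x=x(S)$. There is a piece $Y\in x$ such that collapsing all edges of $T$ outside the orbit of $(x,Y)$ gives a minimal $G$-tree that is not a point.
\end{lemma}

\begin{proof}
Let $Y$ be the first piece on a path from $x$ to a circle of another block. Then $Z\setminus Y$ has at least two components, and each contains a translate of $Y$. So there are other translates of the edge $(x,Y)$ on both sides of it. The collapsed tree has one orbit of edges and no leaves.
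\end{proof}

\section{The edge groups}\label{sec:edge}

Fix $S\in\cS$, the node $x=x(S)$, and a piece $Y\in x$. Put $N=\Stab(x)$ and $E=N\cap\Stab(Y)$. By Lemmas \ref{lem:system} and \ref{lem:blocks}, $N$ fixes the nonzero class $c=c_S\in D$.

\begin{proposition}\label{prop:finiteness}
The group $E$ satisfies \V1, that is, it is one-ended and of type $FP_\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. A relative class.} Choose, $G$-equivariantly, a based resolution for the stabilizer of each piece, and let $P'_*$ be their direct sum. By Lemma \ref{lem:pieces}, it is a resolution of the permutation module $k[\cY]$ by finitely generated free $kG$-modules. Lift the augmentation $k[\cY]\to k$ to a chain map into a based resolution for $G$, and let $P_*$ be its mapping cylinder. Then $P_*$ is a based resolution containing $P'_*$ as a subcomplex spanned by cells. Let $Q^*$ be as in Section \ref{sec:class}.

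The only homology of $P_*/P'_*$ is $\Delta=\ker(k[\cY]\to k)$, in degree $1$. So $\Delta$ is of type $FP_\infty$, and
\[H^{i+1}(Q^*)=\Ext^i_G(\Delta,kG).\]
The group $G$ satisfies \V2, and the stabilizers of pieces satisfy \V1. The long exact sequence of the pair therefore gives $\Ext^i_G(\Delta,kG)=0$ for $i=0,1$.

Let $U$ be a side of a circle in $\cS$. Color the cells of $P'_*$ belonging to a piece by $1$ if the piece lies in $\overline U$, and by $0$ otherwise. Color every other cell $\sigma$ by $1_{W_U}(|\sigma|)$. In each dimension, the cells belonging to a piece lie uniformly near its hull. So this is a coloring for the wall $W_U$, by Lemma \ref{lem:dictionary}(2). Lemmas \ref{lem:system} and \ref{lem:blocks} now give a nonzero $N$-invariant class $\tilde c\in\Ext^2_G(\Delta,kG)$.

\emph{Step 2. Localizing at the node.} For a node $y$, let $N_y$ be its stabilizer, let $\cY_y$ be the set of pieces in $y$, and put $\Delta_y=\ker(k[\cY_y]\to k)$. The pieces and nodes span a tree, so $\Delta=\bigoplus_y\Delta_y$. Thus $\Delta$ is a sum of induced modules $\Ind_{N_y}^G\Delta_y$, one for each orbit of nodes. Since $\Delta$ is of type $FP_\infty$, only finitely many of these are nonzero, and each $\Delta_y$ is of type $FP_\infty$ over $N_y$. Consequently
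\[\Ext^i_G(\Delta,kG)=\bigoplus_y\Ext^i_{N_y}(\Delta_y,kN_y),\]
where $G$ permutes the summands as it permutes the nodes.

The nodes at which $\tilde c$ has a nonzero component form a finite $N$-invariant set. Suppose that it contains $y\ne x$. Then a subgroup of finite index in $\Stab(S)\le N$ fixes $x$ and $y$, and hence fixes a piece between them. That piece contains the limit set $S$ of this subgroup, which is impossible. So $\tilde c$ is a nonzero invariant vector of $\Ext^2_N(\Delta_x,kN)$. Moreover $\Ext^i_N(\Delta_x,kN)=0$ for $i=0,1$.

\emph{Step 3. Finiteness.} Let $L_*$ be a resolution of $\Delta_x$ by finitely generated free $kN$-modules. Let $L^*$ be its $kN$-dual, and put $C'=\coker(L^1\to L^2)$. By Step 2,
\[0\to L^0\to L^1\to L^2\to C'\to0\]
is exact. So $C'$ is of type $FP_\infty$, and it contains the invariant vector $\tilde c$.

By the Bieri--Eckmann criterion \cite[Theorem 1.3]{Bie81}, a $kN$-module $M$ is of type $FP_\infty$ exactly when the natural maps
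\[H_j\Bigl(N;M\otimes\prod kN\Bigr)\to\prod H_j(N;M\otimes kN)\]
are isomorphisms for all $j$ and all products. As $kN$ is an ideal of $k^N$, Lemma \ref{lem:retract} shows that the map for $M=k$ is a retract of the map for $M=C'$. Hence $N$ is of type $FP_\infty$.

By the same lemma, $H_1(N;k^N)$ embeds in
\[H_1(N;C'\otimes k^N)=H^1(L^*\otimes_Nk^N)=\Ext^1_N(\Delta_x,k^N),\]
which is zero because $k^N$ is injective. By \eqref{eq:dual}, $H^1(N;kN)=0$. Also $H^0(N;kN)=0$, since $N$ is infinite.

The sequence $0\to\Delta_x\to k[\cY_x]\to k\to0$ now shows that $k[\cY_x]$ is of type $FP_\infty$ and that $\Ext^i_N(k[\cY_x],kN)=0$ for $i=0,1$. The same is true of its direct summand $k[N/E]$. By Shapiro's lemma, $E$ satisfies \V1.
\end{proof}

To recognize $E$ we use a theorem of Bowditch \cite{Bow04}, also due to Kleiner: if a group $K$ is of type $FP_2$ over $k$ and $H^2(K;kK)$ has a one-dimensional invariant subspace, then $K$ is a virtual surface group. Our use of deep components follows the coarse Alexander duality of Kapovich and Kleiner \cite{KK05}, with the class $c$ replacing Poincar\'e duality of the ambient space.

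\begin{proposition}\label{prop:surface}
The group $E$ is a virtual surface group.
\end{proposition}

\begin{proof}
We return to a resolution $P_*$ that begins with the Cayley graph. The group $E$ has infinite index in $G$, since it preserves $Y\ne Z$. By Proposition \ref{prop:finiteness} and Corollary \ref{cor:farrell}, $H^j(E;kE)=0$ for $j\ne2$.

If $H^2(E;kE)$ were zero as well, then $H^*(E;M)$ would vanish for all free modules $M$, and so for all modules with a free resolution of finite length. But $0\ne c\in H^0(E;C)$. Hence $H^2(E;kE)\ne0$.

Let $R_*$ be a based resolution for $E$. Lift the map $k\to C$ with $1\mapsto c$ to an $E$-equivariant chain map $f\colon R_j\to P^{3-j}$. It extends to infinite chains, and by Lemma \ref{lem:retract} it induces an injection
\begin{equation}\label{eq:alexander}
H_2(E;k^E)\to H^1(P^*\otimes_Ek^E).
\end{equation}
Choose $r$ so that $f(\sigma)$ is supported in $N_r(E)$ for all cells $\sigma$ of $R_2$ and $R_3$. For an infinite 2-cycle $z$ of $R_*$, write $f(z)=\delta\varphi_z$ with $\varphi_z\in k^G$. The function $\varphi_z$ is constant on each component of $X\setminus N_r(E)$. If $z$ is not a boundary, then $\varphi_z$ takes both values on deep components, because \eqref{eq:alexander} is injective.

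The group $E$ preserves a deep component. Indeed, it fixes the edge $(x,Y)$, so it preserves the component $U=U(Y,S)$ of $Z\setminus Y$. Apply Lemma \ref{lem:dictionary} to $\Stab(Y)$, with a neighborhood of $\hull(Y)$ large enough to contain $N_r(E)$. The connected $E$-invariant set $W_U$ lies in a component $W_0$ of $X\setminus N_r(E)$, which is then deep and $E$-invariant.

For a deep component $W$, choose an edge path $\gamma$ from $W_0$ to $W$. The 2-cochain $\sigma\mapsto\langle f(\sigma),\gamma\rangle$ on $R_*$ has finite support. It is a cocycle, because the endpoints of $\gamma$ lie outside $N_r(E)$. Its class $b_W\in H^2(E;kE)$ satisfies
\[\langle b_W,z\rangle=\varphi_z(W)+\varphi_z(W_0)\]
for every infinite 2-cycle $z$. By \eqref{eq:dual} this formula determines $b_W$, so $b_W$ is fixed by $K=\Stab_E(W)$. Since $H^2(E;kE)\ne0$, some $z$ is not a boundary. We can therefore choose $W\ne W_0$ with $b_W\ne0$.

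The set $W$ is $K$-almost invariant, and it is nontrivial because $W$ and $W_0$ are deep. By Lemma \ref{lem:small}, $K$ has finite index in $E$. So $K$ is of type $FP_\infty$ and fixes a nonzero element of $H^2(K;kK)\cong H^2(E;kE)$. By Bowditch's theorem $K$, and hence $E$, is a virtual surface group.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $Z\not\cong\sphere$. We must find a splitting over a virtual surface group whose limit set is not cut by any wall circle.

Suppose first that some wall circle $S$ is not cut by any wall circle. Let $(H,A)$ be one of its walls. By Corollary \ref{cor:sides}, no translate of $A$ cuts $H$. By Corollary \ref{cor:uncut}, $G$ splits over a subgroup $E$ of $\Comm(H)\le\Stab(S)$. As $H$ has finite index in $\Stab(S)$, the group $E\cap H$ is codimension-1. It has finite index in $H$ by Lemma \ref{lem:small}. So $E$ is a virtual surface group with $\Lambda E=S$, as required.

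Suppose now that every wall circle is cut by another. There are countably many wall circles, and cutting is symmetric. So the set of all wall circles is an increasing union of systems $\cS_1\subseteq\cS_2\subseteq\cdots$. Each has more than one block, since $Z\not\cong\sphere$.

Fix $S\in\cS_1$, and let $N_i$ be the stabilizer of the block of $S$ in $\cS_i$. Then $N_i\le N_j$ for $i\le j$. By Lemmas \ref{lem:blocks} and \ref{lem:essential} and Proposition \ref{prop:surface}, there is a minimal $G$-tree $T_i$, with one orbit of edges, such that
\begin{itemize}
\item $N_i$ is elliptic in $T_i$;
\item some edge stabilizer $E_i$ is a virtual surface group contained in $N_i$;
\item $\Lambda E_i$ lies in a piece for $\cS_i$, and so is not cut by any member of $\cS_i$.
\end{itemize}

In particular, $E_i$ is elliptic in $T_j$ for $i<j$. Let $T_\infty$ be the tree given by Lemma \ref{lem:access}. It has finitely many orbits of edges, because it is minimal and $G$ is finitely generated. So one of its edge stabilizers $E$ lies in a conjugate of $E_i$ for infinitely many $i$.

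The group $G$ splits over $E$, so $E$ is codimension-1. By Lemma \ref{lem:small}, it has finite index in each of those conjugates. Thus $E$ is a virtual surface group, and $\Lambda E$ is a translate of $\Lambda E_i$ for infinitely many $i$. Every wall circle lies in $\cS_i$ for all large $i$, so no wall circle cuts $\Lambda E$.
\end{proof}

\end{document}
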